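\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Long products of perturbed elliptic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of $m$ independent $N\times N$ elliptic random matrices with deterministic perturbations, when $m\to\infty$ and $\log m=o(N^2)$. The entries need only two moments and may be discrete. The factors may be symmetric or skew-symmetric. For perturbations of rank $o(N)$, the $m$-th roots of the eigenvalues obey the circular law almost surely. For real perturbations of arbitrary rank, the moduli of the eigenvalues are asymptotically distributed like the singular values, and their distribution depends only on the means and covariances of the entries. The range of $m$ is optimal.

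These results extend a theorem of O'Rourke, Renfrew, Soshnikov and Vu, in which $m$ is fixed and the perturbations have low rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $N\times N$ matrix. We list its eigenvalues so that $|\lambda_1(M)|\ge\dots\ge|\lambda_N(M)|$, and its singular values as $s_1(M)\ge\dots\ge s_N(M)$. Its \emph{empirical spectral measure} is
$$\mu_M:=\frac1N\sum_{i=1}^N\delta_{\lambda_i(M)}.$$
If $Y$ has iid entries with mean zero and unit variance, then $\mu_{Y/\sqrt N}$ converges almost surely to the uniform probability measure $\mu_{\mathrm{circ}}$ on the unit disk. This is the circular law in the form proved by Tao and Vu \cite{TV}. They also showed that the spectral measure remains universal when a deterministic matrix of Hilbert--Schmidt norm $O(N)$ is added to $Y$.

For a product of $m$ independent iid matrices, with $m$ fixed, the limit is the image of $\mu_{\mathrm{circ}}$ under $z\mapsto z^m$ \cite{GT,OS}. The same limit appears when mirror entries are dependent.

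\begin{definition}[Real elliptic random matrix]
A real matrix $Y=(y_{ij})$ is \emph{elliptic} with atom variables $(\xi_1,\xi_2),\zeta$ if the pairs $(y_{ij},y_{ji})$, $i<j$, are copies of $(\xi_1,\xi_2)$, the entries $y_{ii}$ are copies of $\zeta$, and all these copies are independent.
\end{definition}

For each $N$, let $Y_{N,1},Y_{N,2},\dots$ be independent $N\times N$ elliptic matrices, where $Y_{N,k}$ has atom variables $(\xi_{k,1},\xi_{k,2}),\zeta_k$. Put $\rho_k:=\E[\xi_{k,1}\xi_{k,2}]$. Given deterministic matrices $A_{N,k}$, define
$$X_k:=\frac{Y_{N,k}+A_{N,k}}{\sqrt N},\qquad P_N:=X_1\cdots X_m,\qquad
Z_N:=\begin{bmatrix}0&X_1&&\\&\ddots&\ddots&\\&&0&X_{m-1}\\X_m&&&0\end{bmatrix}.$$
Since $\det(z-Z_N)=\det(z^m-P_N)$, the eigenvalues of $Z_N$ are the $m$-th roots of those of $P_N$. For fixed $m$, convergence of $\mu_{P_N}$ to the $m$-th power of the circular law is therefore equivalent to $\mu_{Z_N}\to\mu_{\mathrm{circ}}$.

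\begin{theorem}[O'Rourke--Renfrew--Soshnikov--Vu, \cite{ORSV}]\label{thm:ORSV}
Fix $m\ge2$. Suppose that, for $k\le m$, the $\xi_{k,j}$ have mean zero, unit variance and a finite moment of order $2+\tau$ for some $\tau>0$, that $|\rho_k|<1$, and that $\zeta_k$ has mean zero and finite variance. Suppose that $\rank A_{N,k}=O(N^{1-\eps})$ for some $\eps>0$ and that $\|A_{N,k}\|_2^2=O(N^2)$.\footnote{Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The square is absent from the statement in \cite{ORSV}, but the squared bound is the one used in the proof.} Then $\mu_{Z_N}\to\mu_{\mathrm{circ}}$ almost surely.
\end{theorem}

G\"otze, Naumov and Tikhomirov \cite{GNT} proved convergence in probability for unperturbed factors with a common $|\rho|<1$, assuming uniform integrability of the squared entries. Fixed polynomials have since been treated for GUE matrices \cite{CKMYZ}, and for Wigner matrices with bounded densities and $2+\tau$ moments \cite{H1}.

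For growing $m$, Jiang and Qi \cite{JQ} found the eigenvalue distribution for complex Ginibre factors. The singular values follow the triangle law of Isopi and Newman \cite{IN}. We will use the following result for Gaussian entries only, a case first treated in \cite{HP}.

\begin{theorem}[Hanin--Jiang, {\cite[Theorem 1]{HJ}}]\label{thm:HJ}
Suppose that $A_{N,k}=0$ and that all entries of all $Y_{N,k}$ are iid, with mean zero, unit variance, finite fourth moment and bounded density. If $m=m_N\to\infty$, then the empirical distribution of the numbers $s_i(P_N)^{2/m}$ converges almost surely to the uniform distribution on $[0,1]$.
\end{theorem}

For eigenvalues, the circular law of Han and Song \cite{HS} for doubly stochastic variance profiles applies to $Z_N$ with growing $m$. It requires unperturbed factors whose entries are iid and satisfy a Dini condition, which excludes point masses. For the related model of periodic block band matrices with independent entries, Han \cite{H2} allows discrete subgaussian entries when the block size is much larger than the logarithm of the dimension.

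\section{New results}

We let $m=m_N$ grow, and we remove the extra moment, the restriction on $\rho_k$ and the restriction on the rank. Almost sure statements hold for every coupling of the different dimensions.

\begin{assumption}\label{ass}
The following conditions hold.
\begin{enumerate}
\item The $\xi_{k,j}$ have mean zero and unit variance, the family $\{\xi_{k,j}^2\}$ is uniformly integrable, and $\sup_k\E\zeta_k^2<\infty$.
\item $\sup_k\|A_{N,k}\|_2^2=O(N^2)$.
\item $m\to\infty$, and either $\log m=o(N^2)$ or the $\xi_{k,j}$ have uniformly bounded densities.
\end{enumerate}
\end{assumption}

Uniform integrability is automatic if only finitely many different atom variables occur. Every $\rho_k\in[-1,1]$ is allowed.

\begin{theorem}\label{thm:simple}
Under Assumption \ref{ass}, if $\sup_k\rank A_{N,k}=o(N)$, then $\mu_{Z_N}\to\mu_{\mathrm{circ}}$ almost surely.
\end{theorem}

For perturbations of arbitrary rank we obtain a universality principle. Let $\hat P_N$ and $\hat Z_N$ be built from the same matrices $A_{N,k}$, from standard Gaussian pairs with the same correlations $\rho_k$, and from standard Gaussian diagonal entries.

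\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, let the $A_{N,k}$ be real matrices of arbitrary rank. Then, almost surely, the Kolmogorov distance between the empirical distributions of any two of the four sequences
\begin{equation}\label{eq:four}
(|\lambda_i(P_N)|)_i,\qquad(s_i(P_N))_i,\qquad(|\lambda_i(\hat P_N)|)_i,\qquad(s_i(\hat P_N))_i
\end{equation}
tends to zero. In particular, $\int f\,d\mu_{Z_N}-\int f\,d\mu_{\hat Z_N}\to0$ almost surely for all $f\in C_c(\C)$.
\end{theorem}

Theorem \ref{thm:ORSV} itself now holds without fixing the number of factors.

\begin{corollary}\label{cor}
Suppose that the hypotheses of Theorem \ref{thm:ORSV} hold for all $k\ge1$, with moment, rank and norm bounds uniform in $k$. Then $\mu_{Z_N}\to\mu_{\mathrm{circ}}$ almost surely for every sequence $m_N\ge2$ with $\log m_N=o(N^2)$.
\end{corollary}

The range cannot be enlarged. The obstruction is the loss of rank noted in \cite{HJ}.

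\begin{theorem}\label{thm:sharp}
Let $A_{N,k}=0$, let the $Y_{N,k}$ be iid or symmetric matrices of uniform random signs, and let $m\to\infty$. Then $\mu_{Z_N}\to\mu_{\mathrm{circ}}$ almost surely if and only if $\log m=o(N^2)$.
\end{theorem}

\begin{remark}
When $m\to\infty$, the limit of $\mu_{Z_N}$ records only the moduli of the eigenvalues of $P_N$. We make no claim about their arguments. These need not be uniform, since sufficiently long products of real Ginibre matrices have real spectrum with high probability \cite{Fo}. For bounded $m$ we rely on Theorem \ref{thm:ORSV} and do not weaken its hypotheses.
\end{remark}

\subsection{Overview and outline}
We compare $X_k$ with a Gaussian \emph{reference factor} $\hat X_k$. For Theorem \ref{thm:main} it is the $k$-th factor of $\hat P_N$. For Theorem \ref{thm:simple} it is a real Ginibre matrix, that is, a matrix of iid centered Gaussians of variance $1/N$, and we put $\hat P_N:=\hat X_1\cdots\hat X_m$. In both cases the reference factors are real, satisfy Assumption \ref{ass}, and serve as their own reference factors. Both theorems follow from the next one.

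\begin{theorem}\label{thm:key}
In either case, let $x,x'$ be any two of the sequences \eqref{eq:four}, and let $0<\alpha<\beta<1$. Almost surely, $x_{\lceil\alpha N\rceil}>x'_{\lceil\beta N\rceil}$ for all large $N$.
\end{theorem}

Section \ref{sec:deduce} contains this deduction. Section \ref{sec:rect} collects estimates for one factor acting on a subspace. The proof of Theorem \ref{thm:key} then has three main steps.

In Section \ref{sec:short} we show that multiplication spreads out every macroscopic group of singular values, whatever the perturbations are. As in Furstenberg's theory \cite{Fu}, the reason is that there is no invariant conformal structure. We make this quantitative with a variance inequality in a space of nonpositive curvature.

In Section \ref{sec:long} we pass to long products. With discrete entries, many factors may be singular. A vector that is nearly annihilated must have grown slowly during the preceding steps, while vectors in the image of a fixed subspace grow quickly. This shows that such an image is nearly annihilated with probability only $e^{-cN^2}$. Large deviations are used in a related way to prove regularity of stationary measures in \cite{BQ}.

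Sections \ref{sec:lsv} and \ref{sec:complete} pass from singular values to eigenvalues. As in \cite{H2}, we reserve some randomness to close the cycle. We need a least singular value bound for an elliptic matrix plus a shift that is neither symmetric nor polynomially bounded. We obtain a summable failure probability by asking only that one of several shifts be good. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\subsection{Notation}
We write $|v|$ for the Euclidean norm, $\|M\|$ for the operator norm, and $s_t:=s_{\lceil t\rceil}$ for real $t>0$. The orthogonal projection onto $V$ is $\Pi_V$, and $\C^T$ is the space of vectors supported on $T$. Subspaces and quotients carry the induced Euclidean norms. We omit roundings of dimensions where they play no role.

The constants $C,c>0$ may depend on the atom variables, on Assumption \ref{ass} and on parameters declared fixed, and $N$ is always large. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-cN}$. All estimates are uniform in the deterministic subspaces and matrices involved and in the choice of consecutive factors. By Markov's inequality,
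\begin{equation}\label{eq:norm}
\Prob(\|X_k\|>t)\le CN/t^2.
\end{equation}
We use freely the inequalities
\begin{equation}\label{eq:weyl}
s_{i+j-1}(M+M')\le s_i(M)+s_j(M'),\qquad s_{i+j-1}(MM')\le s_i(M)s_j(M').
\end{equation}
The function $D(M):=\log\det(I+M^*M)$ satisfies the elementary bounds
\begin{equation}\label{eq:D}
\begin{gathered}
D(MM')\le D(M)+D(M'),\qquad D(M-I)\le D(M)+2N,\\
\log\det(M^*M+M'^*M')\le D(M)+D(M').
\end{gathered}
\end{equation}

\section{Proof of Theorems \ref{thm:simple} and \ref{thm:main}}\label{sec:deduce}

Apply Theorem \ref{thm:key}, in both orders, to consecutive points of a grid in $(0,1)$ of mesh $\delta$. The counting functions of $x$ and $x'$ then differ everywhere by $O(\delta N)$. Hence their Kolmogorov distance tends to zero. This distance is unchanged by taking $m$-th roots.

For $f\in C_c(\C)$, let $\bar f(r)$ be the mean of $f$ on $|z|=r$. Since $m\to\infty$, uniform continuity gives
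$$\int f\,d\mu_{Z_N}=\frac1N\sum_i\bar f\big(|\lambda_i(P_N)|^{1/m}\big)+o(1).$$
This proves Theorem \ref{thm:main}. For Theorem \ref{thm:simple}, apply Theorem \ref{thm:HJ} to $\hat P_N$. The right side then tends to $\int_0^1\bar f(\sqrt t)\,dt=\int f\,d\mu_{\mathrm{circ}}$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $d_{N,m}$ be the Prokhorov distance from $\mu_{Z_N}$ to $\mu_{\mathrm{circ}}$ when $m$ factors are used. By Theorem \ref{thm:ORSV}, there are increasing integers $N_j\ge j$ with
$$\Prob\Big(\sup_{N\ge N_j}\max_{2\le m\le j}d_{N,m}>1/j\Big)\le2^{-j}.$$
Put $M_N:=\max\{j:N_j\le N\}$. By the Borel--Cantelli lemma, $\max_{2\le m\le M_N}d_{N,m}\to0$ almost surely. For the remaining $N$, apply Theorem \ref{thm:simple} to the sequence $\max(m_N,M_N)$.
\end{proof}

\section{Rectangular estimates}\label{sec:rect}

Our estimates use nothing about the law of the diagonal entries except the bound on their second moments, so this law may depend on $N$. Until the last paragraph of Section \ref{sec:complete} we assume that it has a density. Then all principal submatrices of $X_k+F$ are almost surely invertible whenever $F$ is independent of $X_k$.

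The first lemma is a version of the distance estimate in \cite{TV}.

\begin{lemma}\label{lem:dist}
Let $x\in\R^n$ have independent coordinates, each distributed as some $\xi_{k,j}$. If $\Pi$ is an orthogonal projection on $\C^n$ of rank at least $r$ and $f\in\C^n$, then
$$\Prob\big(|\Pi(x+f)|\le c\sqrt r\big)\le Ce^{-cr}.$$
\end{lemma}

\begin{proof}
Realize $x_j$ as $a_j+\epsilon_jb_j$, where $a_j$ and $b_j$ are half the sum and half the difference of two independent copies, and $\epsilon_j$ is an independent uniform sign. By uniform integrability, there are $K,p>0$ with $\Prob(K^{-1}\le|b_j|\le K)\ge p$. Let $S$ be the set of $j$ for which this event occurs. Chernoff's inequality gives $\sum_{j\in S}\Pi_{jj}\ge pr/2$ with probability at least $1-e^{-cr}$.

On this event, fix everything except $(\epsilon_j)_{j\in S}$. Then $|\Pi(x+f)|$ is a convex $K$-Lipschitz function of these signs, with second moment at least $pr/(2K^2)$. By Talagrand's inequality \cite{Ta}, it deviates from its median by $t$ with probability at most $4e^{-t^2/(16K^2)}$. The claim follows.
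\end{proof}

Call $M=X+F$ \emph{admissible} if $F$ is any deterministic complex matrix and $X$ is obtained from $N^{-1/2}Y_{N,k}$ or its transpose by setting the diagonal to zero and possibly deleting one row and the corresponding column. Conditionally on their diagonals, $X_k$ and $X_k^*$ are admissible.

\begin{lemma}\label{lem:rect}
Let $M$ be admissible of order $n$, and let $V,W\subset\C^n$ be deterministic subspaces with $\dim V+\dim W\le n-r$, where $r\ge1$. Let $t_1,\dots,t_{\dim V}$ be the singular values of $\Pi_{W^\perp}M|_V$.
\begin{enumerate}
\item[(a)] $\Prob\big(\sum_it_i^{-2}>CN^2/r\big)\le CNe^{-cr}$.
\item[(b)] $\Prob\big(\#\{i:t_i<1/N\}\ge j\big)\le(CNe^{-cr})^j$ for all $j\ge1$.
\item[(c)] If the $\xi_{k,j}$ have uniformly bounded densities, then $\Prob(\min_it_i\le t)\le CN^3t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a set of coordinates such that the restriction map $V\to\C^T$ is onto, and let $V_T$ be its kernel. For $a\in T$, fix $v^a\in V$ with $v^a|_T=e_a$. The space
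$$H_T:=MV_T+W+\C^T$$
has codimension at least $r$ and depends only on the $T^c\times T^c$ block of $M$. Modulo $\C^T$, the vector $Mv^a$ is the part of the $a$-th column in the rows $T^c$, plus a vector determined by that block.

Given the block, the distances $\Delta_{T,a}:=\dist(Mv^a,H_T)$, $a\in T$, are thus independent. By Lemma \ref{lem:dist}, each is at most $c\sqrt{r/N}$ with probability at most $Ce^{-cr}$. Moreover,
\begin{equation}\label{eq:pivot}
\dist(Mv,W)\ge\Delta_{T,a}\qquad\text{whenever }v\in V,\ v|_T=e_a.
\end{equation}

Taking singletons $T$, we get $|v_a|\le C\sqrt{N/r}\,\dist(Mv,W)$ for all $a$ and all $v\in V$, outside an event of probability $CNe^{-cr}$. So the map is injective and each row of its pseudoinverse has norm at most $C\sqrt{N/r}$. This is (a).

For (b) we may assume that $r$ is large. Take a $j$-dimensional subspace of $V$ on which $\dist(Mv,W)\le|v|/N$, and choose $T$ to maximize the modulus of the $j\times j$ minor of a basis. By Cramer's rule, for each $a\in T$ this subspace contains a vector with $v|_T=e_a$ and $|v|\le\sqrt N$. Hence $\Delta_{T,a}\le N^{-1/2}$ for all $a\in T$. Now sum over the at most $N^j$ sets $T$.

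For (c), a unit normal to $H_{\{a\}}$ has a coordinate of modulus at least $N^{-1/2}$, so $\Prob(\Delta_{\{a\},a}\le t)\le CNt$. By \eqref{eq:pivot}, $\min_it_i\ge N^{-1/2}\min_a\Delta_{\{a\},a}$.
\end{proof}

\begin{lemma}\label{lem:tight}
We have $D(X_k)\le CN$ w.o.p. If $M$ is admissible of order $n$ and almost surely invertible, then for integers $1\le r\le n/2$,
$$\Prob\big(s_{2r}(M^{-1})>CN/r\big)\le CNe^{-cr}.$$
In particular, for fixed $\delta>0$, both $s_{\delta N}(X_k)$ and $s_{\delta N}(M^{-1})$ are $O(1)$ w.o.p.
\end{lemma}

\begin{proof}
Write $|Y_{N,k}e_j|^2/N=a_j+b_j$, separating the rows $i\le j$ from the rows $i>j$. The $a_j$ are independent with bounded means, and so are the $b_j$. Hadamard's inequality gives $e^{D(X_k)}\le e^{CN}\prod_j(1+2a_j)(1+2b_j)$. By Cauchy--Schwarz, $\E e^{D(X_k)/2}\le e^{CN}$, which gives the first claim.

For the second, take $V$ of codimension $r$. Then $s_{2r}(M^{-1})\le s_r((M|_V)^{-1})$, and Lemma \ref{lem:rect}(a) applies with $W=0$.
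\end{proof}

An invertible matrix $B$ induces a map $B/U:\C^N/U\to\C^N/BU$ for each subspace $U$.

\begin{lemma}\label{lem:block}
Fix $\delta>0$. Let $g$ be a deterministic invertible matrix, let $X=X_k$, and let $U,V$ be deterministic subspaces.
\begin{enumerate}
\item[(a)] If $\dim V\le j-\delta N$, then w.o.p. $\|(gX|_V)^{-1}\|_2^2\le CN/s_j(g)^2$.
\item[(b)] If $\dim U\ge j+\delta N$, then w.o.p. there is a matrix $R$ with $\|R\|_2^2\le CN$ such that $s_i(gX/U)\le s_j(g)\,s_i(X-XRX)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be spanned by the first $j$ right singular vectors of $g$. Since $|gy|\ge s_j(g)|\Pi_Ey|$, part (a) follows from Lemma \ref{lem:rect}(a) with $W=E^\perp$.

For (b), apply that lemma to $X^*$ and the subspaces $E,U^\perp$. It shows that $\Pi_EX\Pi_U$ has range $E$ and that its pseudoinverse $R$ satisfies $\|R\|_2^2\le CN$. Now $X-XRX$ takes values in $E^\perp$, and $gXRX$ takes values in $gXU$.
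\end{proof}

\section{Products of bounded length}\label{sec:short}

Let $g$ be a product of $n$ consecutive factors and $\hat g$ the product of the corresponding reference factors. Define the deterministic quantiles
$$q_g(\alpha):=\inf\big\{t>0:\E\#\{i:s_i(\hat g)>t\}\le\alpha N\big\}.$$
The following standard comparison is proved in Appendix \ref{sec:trunc}.

\begin{lemma}\label{lem:compare}
Fix $n$, $\alpha\in(0,1)$ and $0<\delta<\min(\alpha,1-\alpha)$. Then $|\log q_g(\alpha)|=O(1)$, and w.o.p.
$$s_{(\alpha+\delta)N}(g)\le2q_g(\alpha),\qquad s_{(\alpha-\delta)N}(g)\ge q_g(\alpha)/2.$$
\end{lemma}

The aim of this section is the next lemma.

\begin{lemma}[Spreading]\label{lem:spread}
Fix $0<\alpha<\beta<1$ and $K>1$. There is $n_0$ such that, for each fixed $n\ge n_0$ and all large $N$, every product $g$ of $n$ consecutive factors satisfies $q_g(\alpha)\ge Kq_g(\beta)$.
\end{lemma}

A reference factor with $|\rho_k|=1$ has no density on $\R^{N\times N}$. We therefore use the factors in pairs.

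\begin{lemma}\label{lem:density}
Let $M$ be the product of two consecutive reference factors. For every Borel set $\mathcal B\subset\R^{N\times N}$,
$$\Prob(M\in\mathcal B)\le\tfrac14+e^{CN^2}N^{N^2/2}\Leb(\mathcal B).$$
\end{lemma}

\begin{proof}
Write $M=M_1M_2$. The symmetric and skew-symmetric parts of a Gaussian elliptic matrix are independent. Keeping the one with larger variance, we write $M_t=F_t+S_t$, with $F_t$ real and independent of $S_t$. The entries of $S_t$ on and above the diagonal are independent centered Gaussians with variances in $[1/(2N),1/N]$, and $(S_t)_{ji}=\sigma_t(S_t)_{ij}$ for $i<j$, where $\sigma_t=\pm1$.

Regard $M$ as a function of $N^2$ variables: the entries of $S_1$ on and above the diagonal, and those of $S_2$ above the diagonal. Their joint density is at most $N^{N^2/2}$. The map is quadratic, so by B\'ezout's theorem a point has at most $2^{N^2}$ regular preimages. Its Jacobian is
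$$J_N(M_1,M_2)=\det\big[(\dot S_1,\dot S_2)\mapsto\dot S_1M_2+M_1\dot S_2\big],$$
a homogeneous polynomial of degree $N^2$. By the area formula, it suffices to show that $|J_N|\ge e^{-CN^2}$ with probability at least $3/4$.

The linear map in brackets has squared Hilbert--Schmidt norm at most $N(\|M_1\|_2^2+\|M_2\|_2^2)$, so $\E\log^+|J_N|\le CN^2$. By Markov's inequality, it remains to prove
\begin{equation}\label{eq:jac}
\E\log|J_N|\ge-CN^2.
\end{equation}

Let $S',S''$ be independent copies of $S=(S_1,S_2)$. Then $S'\cos\phi+S''\sin\phi$ has the law of $S$ for every $\phi$. Substituting it in $J_N(F+S)$ gives a trigonometric polynomial with top coefficient $J_N(T)$, where $T=(S'-\sqrt{-1}S'')/2$. By Jensen's formula, $\E\log|J_N(F+S)|\ge\E\log|J_N(T)|$.

The free entries of $T$ are independent and rotation invariant. By subharmonicity, setting some of them to zero cannot increase $\E\log|p(T)|$, for any polynomial $p$. We use this three times.

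First, let $b$ be a principal $n\times n$ block of $T_1$ or $T_2$. Keep only an off-diagonal square block of order $\lfloor n/2\rfloor$, its mirror image and, if $n$ is odd, the diagonal entry at the remaining index. For a matrix of order $k$ with iid standard complex Gaussian entries, the Gram--Schmidt process gives $\E\log|\det|\ge\frac12\log k!-Ck$. Hence
$$\E\log|\det b|\ge-Cn\log(eN/n).$$

Next let $\gamma_n$ be the expectation of $\log|J_n|$, evaluated on the $n\times n$ corners of $T$. Put $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Set the off-diagonal blocks to zero, so that the corners become $a\oplus a'$ and $b\oplus b'$. Up to sign, $J_n$ is then the product of $J_{n_1}(a,b)$, $J_{n_2}(a',b')$ and the determinant of
$$(u,v)\mapsto(ub'+av,\ \sigma_1u^{\mathsf T}b+\sigma_2a'v^{\mathsf T}),\qquad u,v\in\C^{n_1\times n_2}.$$
Finally set $a=0$ in this last determinant. Its modulus becomes $|\det a'\det b'|^{n_1}$. Thus
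$$\gamma_n\ge\gamma_{n_1}+\gamma_{n_2}-Cn^2\log(eN/n),\qquad\gamma_1\ge-C\log(eN).$$
Starting from $n=N$, the total loss at depth $j$ of this recursion is $O((j+1)2^{-j}N^2)$. This proves \eqref{eq:jac}.
\end{proof}

For a real vector space $E$, let $\mathcal M(E)$ be the space of inner products on $E$ modulo scaling. If $\mu_i$ are the eigenvalues of $y'$ relative to $y$ and $\mu$ is their geometric mean, put $d(y,y')^2:=\sum_i\log^2(\mu_i/\mu)$. This is the symmetric space $SL/SO$, which is complete, simply connected and nonpositively curved. A square integrable random point $Z$ in such a space has a barycenter $b$, and
\begin{equation}\label{eq:var}
\E\,d(y,Z)^2\ge\E\,d(b,Z)^2+d(y,b)^2\qquad\text{for all }y;
\end{equation}
see \cite[Propositions 4.3 and 4.4]{St}.

A \emph{flag} is a pair $\Phi=(U\subset V)$ of subspaces of $\R^N$, and we write $\mathcal M(\Phi):=\mathcal M(V/U)$. Pullback by an invertible matrix $M$ is an isometry $M^\sharp:\mathcal M(M\Phi)\to\mathcal M(\Phi)$.

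\begin{lemma}\label{lem:nofix}
Fix $\delta>0$. Let $M$ be as in Lemma \ref{lem:density}, let $\Phi$ be a flag with $r:=\dim V/U\ge\delta N$, and let $y\in\mathcal M(\Phi)$. For every measurable choice $\Psi\mapsto b(\Psi)\in\mathcal M(\Psi)$,
$$\E\,d\big(y,M^\sharp b(M\Phi)\big)^2\ge cN.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tight}, $D(M)\le C_1N$ w.o.p. Let $\mathcal B$ be the set of invertible real $B$ with $D(B)\le C_1N$ and $d(y,B^\sharp b(B\Phi))\le\eps\sqrt N$. It suffices to show that $\Prob(M\in\mathcal B)\le1/2$ for a small constant $\eps$.

The normalization of the matrix $t$-distribution \cite[Chapter 4]{GN} reads
$$\int_{\R^{N\times N}}e^{-ND(B)}\,dB=\pi^{N^2/2}\prod_{i=1}^N\frac{\Gamma(i/2)}{\Gamma((N+i)/2)}.$$
Hence $\mathcal K:=\{B:D(B)\le(C_1+2)N\}$ has volume at most $e^{CN^2}N^{-N^2/2}$.

Identify $V/U$ with $E:=V\cap U^\perp$. The traceless symmetric operators on $E$ form a Euclidean space of dimension $\ell=r(r+1)/2-1$. Let $H$ be a standard Gaussian element of this space, divided by $10\sqrt r$ and extended by zero on $E^\perp$. Then $\|H\|\le1/2$ with probability at least $1/2$, and $T=I+H$ fixes $\Phi$.

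Suppose that $BT,BT'\in\mathcal B$, where $T=I+H$, $T'=I+H'$ and $\|H\|,\|H'\|\le1/2$. With $z=B^\sharp b(B\Phi)$, we get $d(z,(T'T^{-1})^\sharp z)\le2\eps\sqrt N$. From now on restrict $T,T'$ to $E$. The eigenvalues $\mu_i$ of $T'T^{-1}$ are those of $T^{-1/2}T'T^{-1/2}$, and they lie in $[1/3,3]$. By Weyl's theorem, their logarithms are majorized by the logarithms of the singular values of $T'T^{-1}$ with respect to $z$. Therefore $\sum_i\log^2(\mu_i/\mu)\le\eps^2N$, where $\mu$ is the geometric mean.

It follows that $\|T'-\mu T\|_2\le5\eps\sqrt N$. Taking traces gives $|1-\mu|\sqrt r\le5\eps\sqrt N$, and so $\|H'-H\|_2\le13\eps\sqrt N$. The bound on the Gaussian density now gives, for every $B$,
$$\Prob_H\big(\|H\|\le1/2,\ B(I+H)\in\mathcal B\big)\le(C\eps)^\ell\,\mathbf 1_{\mathcal K}(B).$$
Integrate over $B$. Since $B\mapsto B(I+H)$ has Jacobian at most $2^{N^2}$, we get $\Leb(\mathcal B)\le e^{CN^2}N^{-N^2/2}(C\eps)^\ell$. As $\ell\ge\delta^2N^2/2$, Lemma \ref{lem:density} finishes the proof for small $\eps$.
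\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Put $\delta=(\beta-\alpha)/5$. Take a flag $\Phi_0=(U\subset V)$ of dimensions $(\alpha+2\delta)N$ and $(\alpha+3\delta)N$. Let $X$ be an independent real Ginibre matrix, and let $h:V/U\to\hat gXV/\hat gXU$ be induced by $\hat gX$. Let $y_0$ be the Euclidean structure on $V/U$, and let $Z_0$ be the pullback by $h$ of the Euclidean structure on the target. We bound $\E\,d(y_0,Z_0)^2$ from both sides.

The map $h$ is a restriction of $\hat gX/U$, and $h^{-1}$ is a quotient of $(\hat gX|_V)^{-1}$. Since $\|X\|\le3$ w.o.p., Lemmas \ref{lem:block} and \ref{lem:compare} give, w.o.p.,
$$\|h\|_2^2\le CNq_g(\alpha)^2,\qquad\|h^{-1}\|_2^2\le CNq_g(\beta)^{-2},$$
with $C$ independent of $n$. Using $\log^+t\le t$, we obtain w.o.p.
\begin{equation}\label{eq:upper}
d(y_0,Z_0)^2\le CN\Big(1+\log^2\frac{q_g(\alpha)}{q_g(\beta)}\Big).
\end{equation}

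The fourth moments of $\log^+\|\hat X_k^{\pm1}\|$ are polynomial in $N$. For the inverse, use $\|\hat X_k^{-1}\|\le\|\hat X_k\|^{N-1}/|\det\hat X_k|$ and note that each pivot in Gaussian elimination is a Gaussian diagonal entry plus a quantity independent of it. The same holds for $X$. So \eqref{eq:upper} also holds in expectation for large $N$, with $C$ still independent of $n$.

For the lower bound, write $\hat gX=M_p\cdots M_1$, where $\lfloor n/2\rfloor$ of the $M_t$ are products of two consecutive reference factors and the others are single factors. Given a flag $\Psi$, let $Z_t(\Psi)\in\mathcal M(\Psi)$ be the pullback of the Euclidean structure by $M_p\cdots M_{t+1}$. Let $b_t(\Psi)$ be its barycenter and $v_t(\Psi):=\E\,d(b_t(\Psi),Z_t(\Psi))^2$. Conditioning on $M_t$ and using \eqref{eq:var}, we find
$$v_{t-1}(\Psi)\ge\E\,v_t(M_t\Psi)+\E\,d\big(b_{t-1}(\Psi),M_t^\sharp b_t(M_t\Psi)\big)^2.$$
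Lemma \ref{lem:nofix} now gives $\E\,d(y_0,Z_0)^2\ge v_0(\Phi_0)\ge c\lfloor n/2\rfloor N$, with $c$ independent of $n$. Since $q_g(\alpha)\ge q_g(\beta)$, comparison with \eqref{eq:upper} proves the lemma.
\end{proof}

\section{Singular values of long products}\label{sec:long}

Let $Q$ be a product of $L\le\max(m,N)$ consecutive factors, and let $\hat Q$ be its reference product. In this section we relabel the factors in the order in which they act, so that $Q=X_L\cdots X_1$. Given $n<L$, cut $Q$ into $J$ consecutive blocks. The $j$-th block has the form $g_jX$, where $X$ is one factor and $g_j$ is a product of between $n$ and $2n$ factors.

\begin{theorem}\label{thm:long}
\textup{(a)} Fix $\alpha,\delta>0$ with $4\delta<\min(\alpha,1-\alpha)$. There is $C$ such that, for every fixed $n$, w.o.p.
$$\sum_{j=1}^J\big(\log q_{g_j}(\alpha+4\delta)-C\big)\le\log s_{\alpha N}(Q)\le\sum_{j=1}^J\big(\log q_{g_j}(\alpha-4\delta)+C\big).$$

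\textup{(b)} Fix $0<\alpha<\beta<1$. There are $c,L_0>0$ such that, if $L\ge L_0$ and $Q',Q''\in\{Q,\hat Q\}$, then w.o.p. $s_{\alpha N}(Q')\ge e^{cL}s_{\beta N}(Q'')$.
\end{theorem}

For any given $L$, (b) follows from (a). Indeed, take $\delta$ small with $\alpha+4\delta<\beta-4\delta$. By Lemma \ref{lem:spread}, choose $n$ so that $q_{g_j}(\alpha+4\delta)\ge e^{2C+1}q_{g_j}(\beta-4\delta)$ for all $j$. Then use $J\ge L/(2n+1)$.

\begin{proof}[Proof of Theorem \ref{thm:long} for $L\le N$]
Put $k=\lceil\alpha N\rceil$ and $r=\lceil\delta N\rceil$. Fix subspaces $V$ and $U$ of dimensions $k+r$ and $k-r$, and transport them by the successive factors. Let $\eta_j$ be the mean logarithm of the $r$ smallest singular values of the $j$-th block, restricted to the current image of $V$. Let $\eta_j'$ be the mean logarithm of the $r$ largest singular values of that block, acting modulo the current image of $U$.

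We have $s_k(Q|_V)\le s_k(Q)\le s_r(Q/U)$. The product of the $r$ largest singular values is submultiplicative. Applying this to the inverses of the restrictions and to the quotient maps gives
\begin{equation}\label{eq:eta}
\sum_j\eta_j\le\log s_k(Q)\le\sum_j\eta_j'.
\end{equation}

Condition on the earlier blocks. Lemma \ref{lem:block}(a) and the arithmetic--geometric mean inequality give $\eta_j\ge\log s_{(\alpha+3\delta)N}(g_j)-C$ w.o.p. Lemma \ref{lem:block}(b) gives
$$\eta_j'\le\log s_{(\alpha-3\delta)N}(g_j)+D(X-XRX)/(2r)$$
w.o.p., and the last term is $O(1)$ by \eqref{eq:D} and Lemma \ref{lem:tight}. By Lemma \ref{lem:compare}, w.o.p.
\begin{equation}\label{eq:good}
\eta_j\ge\log q_{g_j}(\alpha+4\delta)-C,\qquad\eta_j'\le\log q_{g_j}(\alpha-4\delta)+C,
\end{equation}
with $C$ independent of $n$. For $L\le N$, a union bound completes the proof.
\end{proof}

For longer products some blocks may violate \eqref{eq:good}, and we must limit their effect.

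\begin{lemma}[No collapse]\label{lem:collapse}
Fix $\delta>0$. Let $V_0$ be deterministic with $\dim V_0\le(1-6\delta)N$, and put $V_t=X_tV_{t-1}$. For $t>N^3+1$,
$$\Prob\big(s_{\min}(X_t|_{V_{t-1}})<e^{-N^6}\big)\le e^{-cN^2}.$$
\end{lemma}

\begin{proof}
We define subspaces backwards, for $t-N^3-1\le u\le t$. Let $W_t$ be deterministic of dimension $\lceil\delta N\rceil$. Let $W_{u-1}$ be spanned by the right singular vectors of $\Pi_{W_u^\perp}X_u$ with singular value less than $1/N$. Then $W_u$ depends only on $X_{u+1},\dots,X_t$, and
\begin{equation}\label{eq:back}
\dist(v,W_{u-1})\le N\dist(X_uv,W_u)\qquad\text{for all }v.
\end{equation}

The increment $\iota_u=\dim W_{u-1}-\dim W_u$ is the number of singular values of $X_u^*|_{W_u^\perp}$ below $1/N$. By Lemma \ref{lem:rect}(b), given the later factors, $\iota_u\ge j$ has probability at most $e^{-cjN}$. Thus the conditional mean of $e^{cN\iota_u/2}$ is at most $1+2e^{-cN/2}$. By Markov's inequality and \eqref{eq:norm}, outside an event of probability $e^{-cN^2}$ we have, throughout this range of $u$,
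\begin{equation}\label{eq:control}
\dim W_u\le2\delta N,\qquad\|X_u\|\le e^{N^2}.
\end{equation}

Divide the $N^3$ factors preceding $X_t$ into $N^2$ groups $B=X_bgX_{a+1}$ of length $b-a=N$. For each group put $s=s_{(1-3\delta)N}(g)$.

Call the group \emph{forward good} if $|Bv|\ge N^9s|v|$ for all $v\in V_a$. Given the earlier factors, Lemmas \ref{lem:block}(a) and \ref{lem:rect}(a) show that w.o.p. $|Bv|\ge N^{-2}s_{(1-5\delta)N}(g)|v|$ on $V_a$. The case of Theorem \ref{thm:long}(b) already proved gives $s_{(1-5\delta)N}(g)\ge e^{cN}s$ w.o.p. So the group is forward good with conditional probability $1-o(1)$.

Call the group \emph{backward good} if $\dim W_b>2\delta N$, or if for all $v$,
$$\dist(Bv,W_b)\le e^{-N}|Bv|\quad\Longrightarrow\quad|Bv|\le N^8s|v|.$$
Given the later factors, this also has probability $1-o(1)$. To see this, assume $\dim W_b\le2\delta N$, and let $E$ be spanned by the first $(1-3\delta)N$ left singular vectors of $g$. With probability $1-o(1)$, we have $\|X_{a+1}\|,\|X_b\|\le N^2$ and, by Lemma \ref{lem:rect}(a), $\dist(X_bf,W_b)\ge|f|/N$ for $f\in E$. Write $gX_{a+1}v=f+f'$ with $f\in E$ and $|f'|\le N^2s|v|$. The premise gives $|f|\le N(e^{-N}|Bv|+N^2|f'|)$. Together with $|Bv|\le N^2(|f|+|f'|)$, this gives the conclusion.

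Suppose now that \eqref{eq:control} holds and that $|X_tv_{t-1}|<e^{-N^6}|v_{t-1}|$ for some $v_{t-1}\in V_{t-1}$. Let $v_u\in V_u$ be its preimages. By \eqref{eq:back}, for $u<t$ in our range,
$$\frac{\dist(v_u,W_u)}{|v_u|}\le N\big(Ne^{N^2}\big)^{N^3}e^{-N^6}\le e^{-N}.$$
Hence no group is both forward good and backward good. So at least half of the groups fail the same test. Expose the groups in increasing order for the first test and in decreasing order for the second. Each conditional failure probability is below $1/100$, so this event has probability at most $2\cdot2^{N^2}100^{-N^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long} in general]
The bounds \eqref{eq:eta} still hold, and each block satisfies \eqref{eq:good} w.o.p. Call the amount by which an inequality in \eqref{eq:good} fails its \emph{deficit}. By \eqref{eq:norm}, the deficit of $\eta_j'$ has second moment $N^{O(1)}$. In the case of bounded densities, Lemma \ref{lem:rect}(c) gives the same for $\eta_j$.

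If instead $\log m=o(N^2)$, apply Lemma \ref{lem:rect}(a) to the first $N^3+1$ factors and Lemma \ref{lem:collapse} to the others. By a union bound, w.o.p. every factor has least singular value at least $e^{-N^6}$ on the current image of $V$. We may then truncate the deficits of the $\eta_j$ at $O(N^6)$.

In both cases Cauchy--Schwarz bounds the expected total deficit by $Je^{-cN}$. So the total deficit is at most $J$ w.o.p., and (a) holds with $C+1$ in place of $C$.
\end{proof}

\section{Least singular value bound}\label{sec:lsv}

Call matrices $G_1,\dots,G_p$ \emph{$\delta$-independent} if
$$s_{\delta N}\Big(\sum_l\theta_lG_l\Big)\ge\frac{|\theta|}N\qquad\text{for all }\theta\in\C^p.$$

\begin{theorem}[Least singular value bound]\label{thm:lsv}
For each $\delta_0>0$ there is an integer $d$ such that the following holds for each fixed $\delta>0$. Let $X$ be $N^{-1/2}Y_{N,1}$ with its diagonal set to zero. Let $F_1,\dots,F_d$ be deterministic complex matrices such that all principal submatrices of each $X+F_l$ are almost surely invertible, and put $G_l=(X+F_l)^{-1}$.

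Let $\mathcal A$ be the event that each single $G_l$ is $\delta_0$-independent and that $G_1,\dots,G_d,G_1^{\mathsf T},\dots,G_d^{\mathsf T}$ are $\delta$-independent. Then, uniformly in the $F_l$,
$$\Prob\big(\mathcal A\text{ and }\min_l\|G_l\|>N^{27}\big)=O(N^{-2}).$$
\end{theorem}

The reduction to quadratic forms and their decoupling follow \cite{CTV,Ve}. We first prove a delocalization estimate in the spirit of \cite{RV}, for sums of solutions of several systems. Recall that if $\Gamma$ is the inverse of a principal submatrix of $M$ with one index removed, then $\Gamma$, padded with zeros, differs from $M^{-1}$ by a matrix of rank one.

\begin{lemma}\label{lem:deloc}
Fix $p$ and $\delta>0$. There is $\eps>0$ with the following property. Let $M_l=X+F_l$, $l\le p$, be admissible with the same random part, and with all principal submatrices almost surely invertible. Let $W$ be a deterministic subspace with $\dim W\le2p$.

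Then the following implication holds w.o.p. If $\|X\|\le N^2$ and the $M_l^{-1}$ are $\delta$-independent, then for all $T$ with $|T|\le\eps N$ and all $v_l\in M_l^{-1}(W+\C^T)$,
$$\max_{j\notin T}\Big|\sum_lv_{l,j}\Big|\ge N^{-3}\max_l|v_l|.$$
\end{lemma}

\begin{proof}
Fix $T$ and an index $a$, and let a prime denote deletion of the coordinate $a$. Let $\Gamma_l$ be the inverse of $M_l$ with row and column $a$ removed. Put $x=(Xe_a)'$, $f_l=(F_le_a)'$ and $\theta_l=v_{l,a}$. The rows other than $a$ give
$$v_l'\in-\theta_l\Gamma_lx+\Gamma_l\big(W'+\C^{T\setminus\{a\}}+\C f_l\big).$$
Let $H$ be spanned by the subspaces on the right, by $\C^{T\setminus\{a\}}$, and by the first $\lceil\eps N\rceil$ left singular vectors of each $\Gamma_l$. Then $\dim H\le(2p+2)\eps N$, and $x$ is independent of $H$ and the $\Gamma_l$. With $R_\theta=\sum_l\theta_l\Gamma_l$,
\begin{equation}\label{eq:deloc}
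\dist\Big(\sum_lv_l,\C^T\Big)\ge|\Pi_{H^\perp}R_\theta x|.
\end{equation}

For small $\eps$, the hypothesis implies that $\Pi_{H^\perp}R_\theta$ has at least $\delta N/2$ singular values of size at least $1/N$, for every unit $\theta$. This property does not involve $x$. When it holds, Lemma \ref{lem:dist} gives $|\Pi_{H^\perp}R_\theta x|\ge c/N$ for a fixed unit $\theta$, with failure probability $Ce^{-c'N}$. Here $c'$ does not depend on $\eps$.

For small $\eps$ we can therefore take a union bound over $a$, over the $\exp(O(\eps\log(1/\eps))N)$ sets $T$, and over an $N^{-5}$-net of unit vectors $\theta$. By Lemma \ref{lem:tight}, w.o.p. $s_{\eps N}(\Gamma_l)\le N$ for all $a$ and $l$, so that $\|\Pi_{H^\perp}\Gamma_l\|\le N$. Since $|x|\le N^2$, the bound extends from the net to $|\Pi_{H^\perp}R_\theta x|\ge c|\theta|/(2N)$ for all $\theta$. Finally choose $a$ with $|\theta|\ge N^{-1/2}\max_l|v_l|$ and use \eqref{eq:deloc}.
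\end{proof}

We also need a variant of an inequality of Hal\'asz \cite{Ha}.

\begin{lemma}\label{lem:halasz}
Fix $p$ and $\eps,c_0>0$. Let $Z_j\in\C^p$ be finitely many independent random vectors, with independent copies $\tilde Z_j$, and let $\tau>0$. Suppose that for each unit $\theta\in\C^p$ and each $T$ with $|T|\le\eps N$, there is $j\notin T$ with $\Prob(|\theta^{\mathsf T}(Z_j-\tilde Z_j)|\ge\tau)\ge c_0$. Then
$$\sup_z\Prob\Big(\Big\|\sum_jZ_j-z\Big\|_\infty\le\tau\Big)=O(N^{-p/2}).$$
\end{lemma}

\begin{proof}
Write $Z_j=a_j+\epsilon_jb_j$ as in Lemma \ref{lem:dist}. We reveal the $b_j$ one at a time and collect them in groups of $p$. Given an incomplete group, choose a unit $\theta$ annihilating it, and reveal the unused index $j$ supplied by the hypothesis. With conditional probability at least $c_0$, the vector $b_j$ is at distance at least $\tau/2$ from the span of the group, and in that case we add it. After $\lfloor\eps N\rfloor$ trials we have w.o.p. at least $n=\lfloor cN\rfloor$ complete groups.

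Condition on all $a_j,b_j$. Esseen's inequality in $\R^{2p}$ \cite[Lemma 7.17]{TVb}, followed by H\"older's inequality, bounds the probability by
$$C\tau^{2p}\int_{|t|\le1/\tau}\prod_j|\cos\langle t,b_j\rangle|\,dt\le C\tau^{2p}\max_S\int_{|t|\le1/\tau}\prod_{j\in S}|\cos\langle t,b_j\rangle|^n\,dt,$$
where $S$ ranges over the groups. In suitable real orthonormal coordinates, the $p$ forms $\langle t,b_j\rangle$, $j\in S$, are triangular with diagonal coefficients at least $\tau/2$. Enlarge the ball to a cube and integrate over $t_p,\dots,t_1$ in turn. Each integration gives $O(\tau^{-1}n^{-1/2})$, and the remaining coordinates give $O(\tau^{-p})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsv}]
Let $\eps_0$ be given by Lemma \ref{lem:deloc} for $p=1$ and $\delta_0$, and put $d=\lceil40/\eps_0\rceil$. Since $\Prob(\|X\|>N^2)=O(N^{-3})$, we may add the condition $\|X\|\le N^2$ to $\mathcal A$. Put $\sigma=\rho_1$ if $|\rho_1|=1$, and $\sigma=0$ otherwise. In the first case $X^{\mathsf T}=\sigma X$.

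\emph{Step 1: removing an index.} Fix $i$. Let $x,x'$ be the $i$-th column and row of $X$ without their diagonal entry, and define $f_l,f_l'$ from $F_l$ in the same way. Let $\Gamma_l$ be the inverse of $X+F_l$ with the index $i$ removed. By the Schur complement formula,
\begin{equation}\label{eq:schur}
|G_le_i|\le\frac{1+|\Gamma_l(x+f_l)|}{|\pi_l|},\qquad\pi_l:=(F_l)_{ii}-(x'+f_l')^{\mathsf T}\Gamma_l(x+f_l).
\end{equation}

Let $W$ be the span of all the $f_l,f_l'$. Let $\mathcal G_i$ be the event that $\|\Gamma_l\|\ge1/N$ for all $l$ and that
\begin{align}
\max_{j\notin T}\Big|\sum_l(v_{l,j}+\sigma u_{l,j})\Big|&\ge N^{-3}\max_l|v_l|,\label{eq:G1}\\
\max_{j\notin T}\Big|\sum_lu_{l,j}\Big|&\ge N^{-3}\max_l|u_l|\label{eq:G2}
\end{align}
whenever $|T|\le\eps N$, $v_l\in\Gamma_l(W+\C^T)$ and $u_l\in\Gamma_l^{\mathsf T}(W+\C^T)$.

On $\mathcal A$, the matrices $\Gamma_l,\Gamma_l^{\mathsf T}$ are $(\delta/2)$-independent. If $\sigma\ne0$, then $\sigma\Gamma_l^{\mathsf T}$ is the inverse of the corresponding submatrix of $X+\sigma F_l^{\mathsf T}$. Apply Lemma \ref{lem:deloc} to the $\Gamma_l$, together with the $\sigma\Gamma_l^{\mathsf T}$ if $\sigma\ne0$, and separately to the $\Gamma_l^{\mathsf T}$. This gives $\Prob(\mathcal A\setminus\mathcal G_i)\le e^{-cN}$ for some $\eps>0$. In Steps 2 and 3 we condition on a submatrix for which $\mathcal G_i$ holds. The pairs $(x_j,x_j')$ remain independent.

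\emph{Step 2: linear forms.} Let $|J|\le\eps N/2$. For twelve values of $l$, let $v_l\in\Gamma_l(W+\C^J)$ be a unit vector, let $u_l\in\Gamma_l^{\mathsf T}(W+\C^J)$, and let $z_l\in\C$. We claim that
\begin{equation}\label{eq:linear}
\Prob\Big(\Big|\sum_{j\notin J}(x_j'v_{l,j}+x_ju_{l,j})-z_l\Big|\le N^{-4}\text{ for these }l\Big)=O(N^{-6}).
\end{equation}
Indeed, if $(\tilde x_j,\tilde x_j')$ is an independent copy of $(x_j,x_j')$, then for all $a,b\in\C$,
$$\Prob\big(|a(x_j'-\tilde x_j')+b(x_j-\tilde x_j)|\ge cN^{-1/2}|a+\sigma b|\big)\ge c.$$
This is immediate if $\sigma\ne0$. If $\sigma=0$, it follows by compactness, because the pair has a nonsingular covariance matrix. Apply \eqref{eq:G1} to $\theta_lv_l$, $\theta_lu_l$ and $T\cup J$. This verifies the hypothesis of Lemma \ref{lem:halasz} with $p=12$ and $\tau=N^{-4}$, and proves \eqref{eq:linear}.

\emph{Step 3: quadratic forms.} Put $h_l=\max(\|\Gamma_l\|,|\Gamma_lf_l|)$. Fix a set $S$ of $36$ indices $l$, and let
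$$\mathcal E:=\big\{|x|,|x'|\le N^2\text{ and }|\pi_l|\le N^{-20}h_l\text{ for all }l\in S\big\}.$$
We claim that $\Prob(\mathcal E)=O(N^{-3})$.

Suppose first that twelve indices in $S$ satisfy $h_l>N^{10}\|\Gamma_l\|$. For these, $|x'^{\mathsf T}\Gamma_lx|\le N^{-6}h_l$ on $\mathcal E$. The claim then follows from \eqref{eq:linear} with $J=\emptyset$, $v_l=\Gamma_lf_l/h_l$ and $u_l=\Gamma_l^{\mathsf T}f_l'/h_l$.

Otherwise, keep $24$ indices with $h_l\le N^{10}\|\Gamma_l\|$. Let $J$ contain each coordinate independently with probability $\eps/4$, so that $|J|\le\eps N/2$ w.o.p. Resample the pairs indexed by $J$, and mark the resulting objects with a tilde. By Cauchy--Schwarz, $\Prob(\mathcal E)^2\le\Prob(\mathcal E\cap\tilde{\mathcal E})$. The vectors $y=x-\tilde x$ and $y'=x'-\tilde x'$ are supported on $J$, and
\begin{equation}\label{eq:decouple}
\tilde\pi_l-\pi_l=\sum_{j\notin J}\big(x_j'(\Gamma_ly)_j+x_j(\Gamma_l^{\mathsf T}y')_j\big)+z_l,
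\end{equation}
where $z_l$ does not depend on the pairs outside $J$.

Let $\omega_l$ be a longest row of $\Gamma_l$, normalized to a unit vector. Then $|\Gamma_ly|\ge N^{-1/2}\|\Gamma_l\|\,|\omega_l^{\mathsf T}y|$. Each $\omega_l$ is a multiple of some $\Gamma_l^{\mathsf T}e_k$, so \eqref{eq:G2} applies after adding these indices $k$ to $T$. The $y_j$ are independent, and each differs from an independent copy by at least $cN^{-1/2}$ with probability at least $c$. By Lemma \ref{lem:halasz}, the probability that $|\omega_l^{\mathsf T}y|\le N^{-4}$ for twelve of our indices is $O(N^{-6})$.

Outside this event, twelve indices satisfy $|\Gamma_ly|\ge N^{-15}h_l$. Condition on $J$ and on both copies of the pairs in $J$. On $\mathcal E\cap\tilde{\mathcal E}$, the expression \eqref{eq:decouple} has modulus at most $N^{-4}|\Gamma_ly|$ for these indices. Dividing by $|\Gamma_ly|$ and using \eqref{eq:linear}, we get $\Prob(\mathcal E\cap\tilde{\mathcal E})=O(N^{-6})$. This proves the claim.

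\emph{Step 4: from columns to the norm.} On $\mathcal A\cap\mathcal G_i$, \eqref{eq:schur} gives $|G_le_i|\le3N^2h_l/|\pi_l|$. Sum the bound of Step 3 over $i$ and $S$. On $\mathcal A$, outside an event of probability $O(N^{-2})$, each $i$ has at most $35$ indices $l$ with $|G_le_i|>N^{23}$. So for some $l$, the set $T=\{i:|G_le_i|>N^{23}\}$ has at most $35N/d\le\eps_0N-1$ elements.

The conclusion of Lemma \ref{lem:deloc} with $p=1$ holds w.o.p. for all $d$ matrices $(X+F_l)^{\mathsf T}$. Applied to $G_l^{\mathsf T}e_k$ and $T\cup\{k\}$, it gives
$$|G_l^{\mathsf T}e_k|\le N^3\max_{j\notin T}|(G_l)_{kj}|\le N^{26}$$
for every $k$. Hence $\|G_l\|\le N^{27}$.
\end{proof}

\section{Completing the argument}\label{sec:complete}

We now prove Theorem \ref{thm:key}. Put $B=X_1X_2$ and $Q=X_3\cdots X_m$, so that $P_N=BQ$. By Theorem \ref{thm:long}(b), almost surely
\begin{equation}\label{eq:gap}
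s_{\gamma N}(Q)/s_{\gamma'N}(Q)\to\infty\qquad\text{for all }0<\gamma<\gamma'<1.
\end{equation}
Fix $\beta_0\in(0,1)$ and $0<\eps<\min(\beta_0,1-\beta_0)/3$. Let $d$ be given by Theorem \ref{thm:lsv} for $\delta_0=\beta_0/2$. For $0\le l\le d$, set
\begin{gather*}
\beta_l=\beta_0+l\eps/d,\qquad w_l=s_{\beta_lN}(Q),\qquad F_l=w_lQ^{-1},\\
H_l=(B-F_l)^{-1},\qquad G_l=X_2H_l=(X_1-F_lX_2^{-1})^{-1}.
\end{gather*}

\subsection{Independence of the resolvents}

\begin{lemma}\label{lem:indep}
Almost surely there is $\delta>0$ such that, for all large $N$, each $G_l$ is $\delta_0$-independent and $G_1,\dots,G_d,G_1^{\mathsf T},\dots,G_d^{\mathsf T}$ are $\delta$-independent.
\end{lemma}

\begin{proof}
Call a sequence of $N\times N$ matrices \emph{tight} if $s_{\gamma N}=O(1)$ for each $\gamma\in(0,1)$, and \emph{negligible} if $s_{\gamma N}\to0$ for each such $\gamma$. By \eqref{eq:weyl}, the tight sequences form an algebra and the negligible ones form an ideal in it. Write $\approx$ for equality modulo this ideal. By Lemma \ref{lem:tight} and the Borel--Cantelli lemma, $X_1,X_2$, their inverses and the $G_l$ are almost surely tight. Hence so are the $H_l$.

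Let $\Pi_l$ and $\Pi_l'$ project onto the spans of the first $\lceil\beta_lN\rceil$ left and right singular vectors of $Q$, respectively. By \eqref{eq:gap},
$$F_l\Pi_l=\Pi_l'F_l\approx0,\qquad(I-\Pi_l)F_l^{-1}=F_l^{-1}(I-\Pi_l')\approx0.$$
Since $F_lH_l=BH_l-I$ and $H_lF_l=H_lB-I$ are tight, we obtain
\begin{equation}\label{eq:rel}
H_l\approx\Pi_lH_l\approx H_l\Pi_l',\qquad\Pi_l'BH_l\approx\Pi_l',\qquad H_lB\Pi_l\approx\Pi_l.
\end{equation}
The projections are nested, so $H_jBH_l\approx H_{\min(j,l)}$. The last relation in \eqref{eq:rel} reads $X_2^{-1}G_lB\Pi_l\approx\Pi_l$. It shows that $s_{\beta_0N/2}(G_l)$ stays bounded away from zero, which is the first assertion.

We next record two consequences of Lemma \ref{lem:rect}(a), both valid almost surely for large $N$. Choose an orthogonal projection $K\le(I-\Pi_d')^{\mathsf T}$ of rank $2\eps N$, depending only on $Q$. Since $2\eps<\beta_d$, the lemma applied to $X_2^*$ shows that $T=KX_2\Pi_d$ has rank $2\eps N$ and a tight pseudoinverse $T^+$. Thus $\Pi^\circ=\Pi_d-T^+T$ is a projection of rank $(\beta_0-\eps)N$.

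Let $V$ be the range of $X_2\Pi^\circ$. The matrix $X_1$ is independent of $V$ and $\Pi_0'$, and $\Pi_0'$ has rank $\beta_0N$. So the lemma shows that $T_1=\Pi_0'X_1\Pi_V$ has a tight pseudoinverse, with $T_1^+T_1=\Pi_V$.

Suppose that the second assertion fails. By compactness and tightness, there is a nonzero $(\theta,\theta')\in\C^{2d}$ such that, along a subsequence,
$$\sum_{j=1}^d\theta_jG_j+\sum_{j=1}^d\theta_j'G_j^{\mathsf T}\approx0.$$
Transposing if necessary, assume $\theta\ne0$. Let $l$ be the largest index with $\theta_l\ne0$, and put $E=H_l-H_{l-1}$. By \eqref{eq:rel}, $KG_j^{\mathsf T}\approx0$ for all $j$. Also $H_jBE\approx0$ for $j<l$, and $H_lBE\approx E$. Multiplying the relation by $K$ on the left and by $BE$ on the right therefore gives $KX_2E\approx0$.

Since $E\approx\Pi_dE$, it follows that $E\approx\Pi^\circ E$. Moreover $\Pi_0'BE\approx0$ by \eqref{eq:rel}. Hence
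$$X_2E\approx X_2\Pi^\circ E=T_1^+\Pi_0'B\Pi^\circ E\approx0,$$
and so $E\approx0$. But \eqref{eq:rel} gives $(\Pi_l-\Pi_{l-1})EB\Pi_l\approx\Pi_l-\Pi_{l-1}$, which is not negligible. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Condition on $X_2$, $Q$ and the diagonal of $X_1$, and apply Theorem \ref{thm:lsv} for each rational $\delta>0$. By Lemma \ref{lem:indep} and the Borel--Cantelli lemma, almost surely for every large $N$ there is an $l$ with $\|G_l\|\le N^{27}$. Write $G=G_l$, $w=w_l$ and $F=w(X_2Q)^{-1}$.

By Lemma \ref{lem:tight}, almost surely for large $N$ we also have $D(X_1)\le CN$ and $s_{2r}(G)\le CN/r$ for $\sqrt N\le r\le N/2$. Hence $D(G)\le CN$. Since $FG=X_1G-I$, \eqref{eq:D} gives
$$D(F)+2\log|\det G|=\log\det\big(G^*G+(FG)^*(FG)\big)\le CN.$$
Now $P_N-w=G^{-1}X_2Q$, so
\begin{equation}\label{eq:det}
\begin{aligned}
2\log|\det(P_N-w)|&\ge2N\log w+D(X_2Q/w)-CN\\
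&\ge2N\log w+D(P_N/w)-C'N.
\end{aligned}
\end{equation}

Consider the convex functions
$$\Lambda(t)=\sum_i\max(\log|\lambda_i(P_N)|,t),\qquad S(t)=\sum_i\max(\log s_i(P_N),t).$$
Weyl's inequalities give $\Lambda\le S$. With $t_0=\log w$, the bound \eqref{eq:det} and $|\lambda-w|\le2\max(|\lambda|,w)$ give $\Lambda(t_0)\ge S(t_0)-CN$. By convexity, the right derivatives satisfy, for every $u>0$,
$$S'(t_0-u)-CN/u\le\Lambda'(t_0)\le S'(t_0+u)+CN/u.$$
Here $S'(t)$ counts the singular values that are at most $e^t$, and $\Lambda'(t)$ counts the corresponding eigenvalue moduli. Since $B$ and $B^{-1}$ are tight, \eqref{eq:gap} implies $S'(t_0\pm u)=(1-\beta_l)N+o(N)$ for fixed $u$.

Letting $u\to\infty$, we find that $\beta_lN+o(N)$ singular values and $\beta_lN+o(N)$ eigenvalue moduli of $P_N$ exceed $w$. Given $\alpha<\beta$, choose $[\beta_0,\beta_0+\eps]\subset(\alpha,\beta)$. Then almost surely, for large $N$,
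$$|\lambda_{\lceil\alpha N\rceil}(P_N)|>s_{\beta N}(P_N),\qquad s_{\alpha N}(P_N)>|\lambda_{\lceil\beta N\rceil}(P_N)|.$$
The same holds for $\hat P_N$. Insert intermediate levels between $\alpha$ and $\beta$ and use Theorem \ref{thm:long} and Lemma \ref{lem:compare}. For any two of the sequences \eqref{eq:four}, we obtain almost surely, for large $N$,
\begin{equation}\label{eq:final}
x_{\lceil\alpha N\rceil}\ge e^{cm}x'_{\lceil\beta N\rceil},\qquad x'_{\lceil\beta N\rceil}\ge e^{-Cm}.
\end{equation}

It remains to remove the assumption that the diagonal entries have a density. Add to each of them an independent centered Gaussian of standard deviation $\eps_N\le1$. By continuity, we can choose $\eps_N>0$ so small that, with probability at least $1-N^{-2}$, no $|\lambda_i(P_N)|$ or $s_i(P_N)$ moves by more than $e^{-Nm}$. The perturbed product satisfies \eqref{eq:final}, and errors of size $e^{-Nm}$ preserve the inequality $x_{\lceil\alpha N\rceil}>x'_{\lceil\beta N\rceil}$. \qed

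\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Sufficiency follows from Theorem \ref{thm:simple}. Conversely, suppose that $\log m\ge\eps N^2$ along a subsequence, where $0<\eps<1$. With probability at least $2^{-\eps N^2}$, all entries in the first $\lfloor\eps N\rfloor$ rows of a given $Y_{N,k}$ equal $1$. The probability that this happens for no $k\le m$ is at most $\exp(-(e/2)^{\eps N^2})$.

So almost surely, for large $N$ in the subsequence, $P_N$ has at least $\lfloor\eps N\rfloor-1$ zero eigenvalues. Then $\mu_{Z_N}(\{0\})\ge\eps-o(1)$, which rules out convergence to $\mu_{\mathrm{circ}}$. \qed

\appendix
\section{Truncation and comparison}\label{sec:trunc}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
By Lemma \ref{lem:tight} and \eqref{eq:weyl}, for fixed $\gamma>0$ both $s_{\gamma N}(\hat g)$ and $s_{\gamma N}(\hat g^{-1})$ are $O(1)$ w.o.p. Hence $|\log q_g(\alpha)|=O(1)$.

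Let $\nu_g$ be the expected empirical distribution of the singular values of $g$. Group the entries of each factor according to $\max(i,j)$. This gives $nN$ independent groups. Changing one group changes $g$ by rank at most $2$, and hence changes the singular value counting function by at most $2$. By the bounded differences inequality, at any given threshold this function is w.o.p. within $\delta N/2$ of its mean. It therefore suffices to show that the L\'evy distance between $\nu_g$ and $\nu_{\hat g}$ tends to zero uniformly.

In the setting of Theorem \ref{thm:simple}, first delete the $A_{N,k}$. This changes $g$ by rank $o(N)$. In either setting, we now compare $g$ with the Gaussian product having the same perturbations and correlations.

Fix $K$. Replace $\xi_{k,j}$ by $\xi_{k,j}\mathbf 1_{\{|\xi_{k,j}|\le K\}}$ minus its mean, delete the diagonal of $Y_{N,k}$, and set to zero the singular values of $N^{-1/2}A_{N,k}$ that exceed $K$. On the Gaussian side, make the last two changes and give the Gaussian pairs the covariances of the truncated pairs.

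Under the natural couplings, each factor changes by a matrix of rank $O(N/K^2)$ plus a matrix with expected squared Hilbert--Schmidt norm at most $\eps_KN+O(1)$. Here $\eps_K\to0$ as $K\to\infty$, uniformly in $k$. All factors have expected squared Hilbert--Schmidt norm $O(N)$. Given $\gamma>0$, telescoping, \eqref{eq:weyl} and Markov's inequality show that, for large $K$ and $N$, the change $\Delta$ in either product satisfies $s_{\gamma N}(\Delta)\le\gamma$ with probability at least $1-\gamma$. So it suffices to compare the truncated models.

Following Lindeberg's method (see \cite{Ch}), replace the mirror pairs by Gaussian pairs one at a time. Every intermediate factor is a deterministic matrix of norm at most $K$ plus two triangular matrices with independent centered subgaussian entries of scale $N^{-1/2}$. Its operator norm is thus $O(1)$ w.o.p. and has bounded moments of every order.

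For fixed $p$, a third derivative of $N^{-1}\tr(g^*g)^p$ in the variables of one pair is bounded by $N^{-5/2}$ times a polynomial in these norms. The first two moments of the pairs agree, so the $O(N^2)$ replacements change the expectation by $O(N^{-1/2})$. Along any subsequence, the limits of the two mean distributions are compactly supported and have equal even moments. They therefore coincide. This completes the proof in the setting of Theorem \ref{thm:main}.

For Theorem \ref{thm:simple}, it remains to see that for unperturbed Gaussian factors the limit does not depend on the $\rho_k$. By Wick's formula, up to $O(1/N)$, the moment $\E N^{-1}\tr(g^*g)^p$ is a sum over noncrossing pairings that join letters with the same index $k$. The letters $X_k^*$ and $X_k$ alternate in this word. A noncrossing pairing of them joins each $X_k$ to an $X_k^*$, and such a pair has weight $1$ whatever $\rho_k$ is. So the limit is the same as for Ginibre factors.
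\end{proof}

\begin{thebibliography}{99}
\bibitem{BQ} Y. Benoist, J.-F. Quint, \emph{Central limit theorem for linear groups}, Ann. Probab. 44 (2016).
\bibitem{Ch} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006).
\bibitem{CKMYZ} B. Collins, Y. Kitagawa, A. Miyagawa, W. Yuan, P. Zhong, \emph{Brown measures and spectral convergence for arbitrary GUE polynomials}, arXiv:2611.12785.
\bibitem{CTV} K. Costello, T. Tao, V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006).
\bibitem{Fo} P. Forrester, \emph{Probability of all eigenvalues real for products of standard Gaussian matrices}, J. Phys. A 47 (2014).
\bibitem{Fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem{GNT} F. G\"otze, A. Naumov, A. Tikhomirov, \emph{On one generalization of the elliptic law for random matrices}, arXiv:1404.7013.
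\bibitem{GT} F. G\"otze, A. Tikhomirov, \emph{On the asymptotic spectrum of products of independent random matrices}, arXiv:1012.2710.
\bibitem{GN} A. Gupta, D. Nagar, \emph{Matrix Variate Distributions}, Chapman \& Hall/CRC, 2000.
\bibitem{Ha} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977).
\bibitem{H1} Y. Han, \emph{Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints}, arXiv:2611.20657.
\bibitem{H2} Y. Han, \emph{The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law}, arXiv:2609.01295.
\bibitem{HS} Y. Han, Z. Song, \emph{A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547.
\bibitem{HJ} B. Hanin, T. Jiang, \emph{Global universality of singular values in products of many large random matrices}, arXiv:2503.07872.
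\bibitem{HP} B. Hanin, G. Paouris, \emph{Non-asymptotic results for singular values of Gaussian matrix products}, Geom. Funct. Anal. 31 (2021).
\bibitem{IN} M. Isopi, C. Newman, \emph{The triangle law for Lyapunov exponents of large random matrices}, Comm. Math. Phys. 143 (1992).
\bibitem{JQ} T. Jiang, Y. Qi, \emph{Empirical distributions of eigenvalues of product ensembles}, arXiv:1508.03111.
\bibitem{ORSV} S. O'Rourke, D. Renfrew, A. Soshnikov, V. Vu, \emph{Products of independent elliptic random matrices}, J. Stat. Phys. 160 (2015); arXiv:1403.6080.
\bibitem{OS} S. O'Rourke, A. Soshnikov, \emph{Products of independent non-Hermitian random matrices}, Electron. J. Probab. 16 (2011).
\bibitem{RV} M. Rudelson, R. Vershynin, \emph{No-gaps delocalization for general random matrices}, Geom. Funct. Anal. 26 (2016).
\bibitem{St} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).
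\bibitem{Ta} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995).
\bibitem{TVb} T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{TV} T. Tao, V. Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. 38 (2010).
\bibitem{Ve} R. Vershynin, \emph{Invertibility of symmetric random matrices}, Random Structures Algorithms 44 (2014).
\end{thebibliography}

\end{document}
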